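\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\upi}{{\underline{\Pi}}}
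\newcommand{\usig}{{\underline{\sigma}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{A short proof of double wall-crossing for $\GSp_4\times\GL_2\times\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk, Rivero and Sakamoto have factored the algebraic $p$-adic $L$-functions of a family on $\GSp_4\times\GL_2\times\GL_2$, in the regions (a) and (d), in terms of modules of leading terms. We give a short proof of both theorems. It rests on the fact that shrinking a local condition appends rows to a matrix representing the Selmer complex. The double wall-crossing formula becomes the evaluation of a block-triangular $4\times4$ determinant, whose diagonal blocks are linked by the global reciprocity law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $p$-adic $L$-function is characterised by its values on one region of weights, but it can be evaluated on the others. For a Rankin--Selberg product with a CM form, Bertolini, Darmon and Prasanna \cite{BDP} computed such values in terms of logarithms of generalised Heegner cycles. This passage to a neighbouring region is called \emph{wall-crossing}, a term that \cite{BRS} attributes to S.~Lai.

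\subsection{Wall-crossing and Artin formalism}
When a family of Galois representations splits, its $p$-adic $L$-function is expected to factor. Dasgupta \cite{Das} proved this for the Rankin square of a modular form, and Palvannan \cite{Pal} treated the corresponding Selmer groups. For triple products, the Selmer groups of the summands need not be torsion. To handle this, B\"uy\"ukboduk and Sakamoto \cite{BS} replaced characteristic ideals by \emph{modules of leading terms}, and proved a factorisation in which one wall is crossed. Das and Pal \cite{DP} obtained analogues over real quadratic fields.

B\"uy\"ukboduk, Rivero and Sakamoto \cite{BRS} consider a product $\upi\times\usig\times\usig^c$ of Hida families on $\GSp_4\times\GL_2\times\GL_2$. Its Galois representation is a sum $T=M\oplus A$ of representations of ranks $12$ and $4$. They factor the algebraic $p$-adic $L$-functions $\delta_d(T)$ and $\delta_a(T)$ attached to the regions (d) and (a) of Loeffler--Zerbes \cite{LZ}. In the second case two walls are crossed, and their main result \cite[Theorem 5.13]{BRS} takes the form
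\begin{equation}\label{eqn_intro}
\delta_a(T)=S(M,\upi)\cdot\Log_c\delta_b(M)\cdot\Log_c\delta_b(A).
\end{equation}
The factor $S(M,\upi)$ is a square which compares the images at $p$ of the Selmer groups of $M$ and $A$.

\subsection{This paper}
We prove \cite[Theorem 5.1]{BRS} and \cite[Theorem 5.13]{BRS} under the hypotheses of that paper. They are Theorems~\ref{thm_single} and~\ref{thm_double} below. We take definitions from \cite{BRS}, but none of its results. Besides the basic properties of Selmer complexes that are needed to state the theorems, we use Tate's local theorems and the reciprocity law for the Brauer group.

\subsection{An overview}

\subsubsection{The argument}
Each Selmer complex in question is represented by one matrix, and its module of leading terms is generated by the vector of maximal minors. Shrinking the local condition at $p$ appends rows to the matrix (Lemma~\ref{lemma_rows}). The local condition (a) on $T$ is obtained by shrinking a \emph{direct sum} of local conditions on $M$ and $A$. Hence $\delta_a(T)$ is generated by the determinant of four classes in $H^1(G_p,A)$, two from each summand. The parity hypotheses make this determinant block-triangular. One orthogonality relation for each summand expresses the first diagonal block in terms of the second, which gives \eqref{eqn_intro}.

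\subsubsection{Comparison with earlier work}
The only earlier proof of \eqref{eqn_intro} that we know is the one in \cite[\S5.2]{BRS}. The $4\times4$ determinant (Proposition 5.23 there) and the idea of evaluating it by means of isotropy are due to its authors. So is the deduction of the case (d) from a $2\times2$ determinant (Remark 5.24 there). We simplify both halves of their argument.

First, \cite{BRS} reaches the determinant by following characteristic ideals, torsion submodules and exterior biduals through several long exact sequences (Lemma 5.14 to Proposition 5.23). It treats changes of local conditions separately, at height-one primes (Theorem 4.6). Here both steps are cases of Lemma~\ref{lemma_rows}.

Second, \cite{BRS} evaluates the determinant in integral bases of the saturated images of the Selmer groups. These are constructed using global duality and reflexive modules over regular rings (Lemma 5.25 to Proposition 5.32). We omit this construction, and write each leading term as a wedge of two vectors over the field of fractions. This also avoids a difficulty explained in Remark~\ref{rem_integral}.

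The tools themselves are not new. The linear algebra in Lemma~\ref{lemma_rows} is standard in the theory of Stark systems; see \cite{BuSa}, \cite{Sak} and \cite[\S A.5]{BB}. Lemma~\ref{lemma_isotropic} is the usual isotropy argument for global classes, as found for instance in \cite{PR}.

\section{Hida families and Selmer complexes}

\subsection{Galois representations}
Let $p$ be an odd prime, and let $\upi$ and $\usig$ be Hida families on $\GSp_4$ and $\GL_2$ as in \cite[\S2]{BRS}. Let $\Sigma$ be a finite set of places containing $p$, $\infty$ and the ramified primes. We write $G_v\supset I_v$ for the decomposition and inertia groups at a prime $v$.

Let $R$ be the ring $\cR_3=\cR_\upi\widehat\otimes\cR_\usig$, taken to be normal as in \cite[\S5]{BRS}. It is a complete Noetherian local domain, with finite residue field $k$ of characteristic $p$ and field of fractions $K$. For an $R$-module $N$, we put $\overline N=N\otimes_Rk$ and $N_K=N\otimes_RK$.

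\subsubsection{}
Let $A$ and $B$ be the base changes to $R$ of the $G_{\QQ,\Sigma}$-representations $T_\upi^\dagger$ and $T_\usig$. The representations called $T_3^\dagger$ and $M_3^\dagger$ in \cite{BRS} are
\[
T=A\otimes_R\End(B),\qquad M=A\otimes_R\ad^0B.
\]
Since $p$ is odd, $\End(B)=\ad^0B\oplus R\cdot\id$. Therefore $T=M\oplus A$.

\subsubsection{Assumptions}
We use the following parts of the standing assumptions of \cite[\S\S2.3.8, 3.1--3.4, 4.3.1]{BRS}.
\begin{itemize}
\item[(\textbf{Ord})] $A$ is free of rank $4$, with a perfect alternating Galois-equivariant pairing $(\,\cdot\,,\cdot\,)\colon A\times A\to R(1)$. It has a $G_p$-stable flag $A=\sF^0\supset\dots\supset\sF^4=0$, whose graded pieces are free of rank one, with $(\sF^i)^\perp=\sF^{4-i}$. The module $B$ is free of rank $2$, with a $G_p$-stable $R$-direct summand $B^+$ of rank one.
\item[(\textbf{Irr})] The $G_{\QQ,\Sigma}$-representation $\overline A$ is irreducible.
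\item[(\textbf{NA})] $H^2(G_p,\sF^i/\sF^{i+1})=0$ for $0\le i\le3$.
\item[(\textbf{Tam})] $H^1(I_v,T)$ is a free $R$-module for every prime $v\ne p$ in $\Sigma$.
\end{itemize}
We give $M$ the perfect pairing $(u\otimes x,u'\otimes x')=\tfrac12\tr(xx')\,(u,u')$. Thus $X\simeq X^*(1)$ for $X=A,M,T$.

\subsection{Greenberg local conditions}
Choose a basis of $B$ whose first vector spans $B^+$. Let $\mathfrak b\subset\ad^0B$ consist of the upper triangular matrices, let $\lambda\colon\mathfrak b\to R$ be the upper left entry, and put $\mathfrak n=\ker\lambda$. The map $\lambda$ is $G_p$-invariant. The local conditions of \cite[Definition 3.1]{BRS} that we need are
\begin{align*}
F_a^+T&=A\otimes\Hom(B,B^+), & F_d^+T&=\sF^1\otimes\Hom(B,B^+)+\sF^3\otimes\End(B),\\
F_a^+M&=A\otimes\mathfrak b, & F_d^+M&=\sF^1\otimes\mathfrak b+\sF^3\otimes\ad^0B,\\
F_b^+M&=\sF^1\otimes\mathfrak b+A\otimes\mathfrak n, & F_e^+M&=\sF^2\otimes\mathfrak b+\sF^1\otimes\mathfrak n+\sF^3\otimes\ad^0B,\\
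F_c^+M&=\sF^2\otimes\mathfrak b+A\otimes\mathfrak n.
\end{align*}
In order to treat $A$ and $M$ together, we also put $F_a^+A=\sF^0$, $F_b^+A=\sF^1$ and $F_c^+A=\sF^2$.

\subsubsection{}
The map $\id\otimes\lambda$ induces $G_p$-equivariant surjections
\[
\pi_a\colon F_a^+M\lra A,\qquad \pi_d\colon F_d^+M\lra(\sF^1/\sF^3)\otimes\mathfrak b\lra\sF^1/\sF^3 .
\]
On $F_a^+A=A$, let $\pi_a$ be the identity. Then, for $X\in\{A,M\}$,
\begin{equation}\label{eqn_walls}
F_b^+X=\pi_a^{-1}(\sF^1),\qquad F_c^+X=\pi_a^{-1}(\sF^2),\qquad F_e^+M=\pi_d^{-1}(\sF^2/\sF^3).
\end{equation}
The module $\Hom(B,B^+)$ consists of the matrices with zero second row, that is, of the matrices $x+\lambda(x)\,\id$ with $x\in\mathfrak b$. Inside $T=M\oplus A$, we therefore have
\begin{align}
F_a^+T&=\ker\bigl(F_a^+M\oplus F_a^+A\lra A,\quad(y,u)\mapsto\pi_a(y)-u\bigr),\label{eqn_ker_a}\\
F_d^+T&=\ker\bigl(F_d^+M\oplus F_b^+A\lra\sF^1/\sF^3,\quad(y,u)\mapsto\pi_d(y)-u\bigr).\label{eqn_ker_d}
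\end{align}
For \eqref{eqn_ker_d}, note that both sides contain $\sF^3\otimes\End(B)$. Modulo this submodule, the assertion is \eqref{eqn_ker_a} with $\sF^1/\sF^3$ in place of $A$.

\subsection{Selmer complexes}
Let $X\in\{A,M,T\}$, and let $F\subset X$ be a $G_p$-stable $R$-direct summand. Nekov\'a\v r's Selmer complex \cite{Nek} is
\[
C(X,F)=\cone\Bigl(C^\bullet(G_{\QQ,\Sigma},X)\oplus C^\bullet(G_p,F)\oplus\bigoplus_{v\neq p}C^\bullet(G_v/I_v,X^{I_v})\lra\bigoplus_vC^\bullet(G_v,X)\Bigr)[-1],
\]
where $v$ runs over the primes in $\Sigma$. We denote its cohomology by $\Hf^i(X,F)$.

\subsubsection{}\label{subsubsec_perfect}
We recall the standard facts that underlie the definition of leading terms. The cochain complexes of $G_{\QQ,\Sigma}$ and $G_v$ with coefficients in a finite free $R$-module are perfect and commute with derived base change \cite[Proposition 1.6.5]{FK}. By (\textbf{Tam}), $X^{I_v}$ is free and commutes with base change, so $C(X,F)$ has the same two properties; cf.\ \cite[\S4]{BS}.

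The complex $C(X,F)\otimes_R^{\mathbf L}k$ has cohomology in degrees $0$ to $3$. Its $H^0$ embeds in $H^0(G_{\QQ,\Sigma},\overline X)$, and its $H^3$ is a quotient of the dual of $H^0(G_{\QQ,\Sigma},\overline X{}^*(1))$ by the Poitou--Tate sequence. Both vanish, because $X\simeq X^*(1)$ and $\overline A$ is irreducible of dimension greater than $\dim\ad^0\overline B=3$. Hence there is a quasi-isomorphism
\begin{equation}\label{eqn_matrix}
P=\bigl[R^{m+r}\xrightarrow{\ \phi=(\phi_1,\dots,\phi_m)\ }R^m\bigr]\lra C(X,F),
\end{equation}
with $P$ in degrees $1$ and $2$. By self-duality, the two eigenspaces of complex conjugation on $X$ have equal rank. Tate's Euler characteristic formulae then give
\[
r=r(X,F)=\rank F-\tfrac12\rank X .
\]
We refer to \cite[Chapters VII and VIII]{NSW} for the theorems of Tate and Poitou--Tate, and for the reciprocity law used below.

\subsubsection{}
Let $\pi\colon F\to Y$ be a $G_p$-equivariant surjection onto a free $R$-module. Projection to $C^\bullet(G_p,F)$ followed by $\pi$ gives an exact sequence of complexes
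\begin{equation}\label{eqn_ses}
0\lra C(X,\ker\pi)\lra C(X,F)\lra C^\bullet(G_p,Y)\lra0 .
\end{equation}
We write $\res\colon\Hf^1(X,F)\to H^1(G_p,Y)$ for the induced map.

\section{Trivialisations and modules of leading terms}

\subsection{Local cohomology}
Put $W^i=H^1(G_p,\sF^i)$ and $W=W^0$. Let $\langle\,\cdot\,,\cdot\,\rangle\colon W\times W\to H^2(G_p,R(1))=R$ be the cup product.

\begin{lemma}\label{lemma_local}
The modules $W^i$ form a flag in $W$ whose graded pieces are free of rank one. For $i<j$, the cohomology of $C^\bullet(G_p,\sF^i/\sF^j)$ is $W^i/W^j$, placed in degree $1$. The pairing on $W$ is perfect, and $(W^i)^\perp=W^{4-i}$.
\end{lemma}

\begin{proof}
Let $Y=\sF^i/\sF^j$. As $G_p$ has cohomological dimension $2$, (\textbf{NA}) gives $H^2(G_p,\overline Y)=0$. The same applies to $Y^*(1)\simeq\sF^{4-j}/\sF^{4-i}$, so $H^0(G_p,\overline Y)=0$ by local duality. The Euler characteristic formula gives $\dim_kH^1(G_p,\overline Y)=j-i$. The perfect complex $C^\bullet(G_p,Y)$ is therefore quasi-isomorphic to $R^{j-i}[-1]$, and the long exact sequences give the first two assertions. The pairing is perfect because its reduction to $k$ is. Finally, $W^{4-i}\subset(W^i)^\perp$, and both are direct summands of rank $i$.
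\end{proof}

\subsubsection{}\label{subsubsec_basis}
Fix any basis $f_0,f_1$ of $W^2$ with $W^3=Rf_0$. The pairing identifies $W/W^2$ with the dual of $W^2$. We can therefore complete $f_0,f_1$ to a basis $f_0,f_1,f_2,f_3$ of $W$ such that
\begin{equation}\label{eqn_basis}
\langle f_0,f_3\rangle=\langle f_1,f_2\rangle=1,\qquad\langle f_0,f_2\rangle=\langle f_1,f_3\rangle=0 .
\end{equation}
Then $W^1=(W^3)^\perp$ has basis $f_0,f_1,f_2$.

\subsubsection{Logarithms}
The Perrin-Riou maps $\Log_{a/b}$, $\Log_{b/c}=\Log_{d/e}$ and $\Log_c$ of \cite[\S4.3.1]{BRS} are isomorphisms onto $R$ from $W^0/W^1$, $W^1/W^2$ and $W^2/W^3$, respectively. The theorems are equalities of fractional ideals, so we may rescale these maps by units. We may thus assume that
\[
\Log_{a/b},\ \Log_{b/c},\ \Log_c\quad\text{are the coefficients of}\quad f_3,\ f_2,\ f_1,\quad\text{respectively.}
\]
They are applied to Selmer classes through the maps $\res$ attached to $\pi_a$ or $\pi_d$, and are extended $K$-linearly.

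\subsection{Modules of leading terms}
For a linear form $\ell$ on a vector space, let $\iota_\ell$ denote contraction with $\ell$ on the exterior algebra.

\begin{definition}\label{def_delta}
Suppose that $r=r(X,F)\ge0$. In the notation of \eqref{eqn_matrix}, the module of leading terms is
\[
\delta(X,F)=\iota_{\phi_m}\cdots\iota_{\phi_1}\Bigl({\bigwedge}^{m+r}R^{m+r}\Bigr)\subset{\bigwedge}^rK^{m+r}.
\]
We abbreviate $\delta(X,F_?^+X)$ to $\delta_?(X)$.\hfill$\blacksquare$
\end{definition}

If the $\phi_i$ are linearly dependent over $K$, then $\delta(X,F)=0$. Otherwise, choose a basis $v_1,\dots,v_{m+r}$ of $K^{m+r}$ whose first $m$ coordinate functions are the $\phi_i$. The contraction sends $v_1\wedge\dots\wedge v_{m+r}$ to $v_{m+1}\wedge\dots\wedge v_{m+r}$. So in this case $\Hf^1(X,F)_K=(\ker\phi)_K$ has dimension $r$, and $\delta(X,F)$ is a non-zero cyclic $R$-submodule of the line $\bigwedge^r\Hf^1(X,F)_K$.

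This submodule does not depend on \eqref{eqn_matrix}. Indeed, $P$ is the sum of a minimal complex and copies of $[R\xrightarrow{1}R]$; the latter do not change $\delta$, and a quasi-isomorphism of minimal complexes is an isomorphism. Taking block-diagonal matrices, we see that
\begin{equation}\label{eqn_sum}
\delta(T,F\oplus F')=\delta(M,F)\wedge\delta(A,F')
\end{equation}
whenever the right side is defined.

\begin{remark}
Definition~\ref{def_delta} gives the module used in \cite{BS,BRS}. That module is cyclic, and it is non-zero exactly when $\Hf^2$ is torsion. In that case, at each height-one prime $\mathfrak p$, its colength in $\bigwedge^r(\Hf^1)_{\mathfrak p}$ is the length of $(\Hf^2)_{\mathfrak p}$ \cite[Proposition 5.5 and Theorem 5.6]{BS}. These properties determine it, as $R$ is normal. Our module has them, by the Smith normal form of $\phi$ over $R_{\mathfrak p}$.

The definition commutes with extension of scalars along the injection $\varpi_{3,2}^*\colon\cR_\upi\to R$. In the notation of \cite{BRS}, we therefore have $\delta_?(T)=\delta(T_3^\dagger,\Delta_?)$ and $\delta_?(M)=\delta(M_3^\dagger,\tr^*\Delta_?)$, while $\delta_a(A)$, $\delta_b(A)$, $\delta_c(A)$ are the base changes of $\delta(T_\upi^\dagger,\Delta)$ for $\Delta=\Delta_\emptyset$, $\Delta_{\sF^1}$, $\Delta_{\sF^2}$.\hfill$\blacksquare$
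\end{remark}

\begin{lemma}\label{lemma_rows}
Let $\pi\colon F\to\sF^i/\sF^j$ be a $G_p$-equivariant surjection, where $s=j-i\le r=r(X,F)$. Let $\ell_1,\dots,\ell_s$ be the coordinates of $\res\colon\Hf^1(X,F)\to W^i/W^j$ in an $R$-basis of the target. Then
\[
\delta(X,\ker\pi)=\iota_{\ell_s}\cdots\iota_{\ell_1}\,\delta(X,F).
\]
In particular, if $s=r$ and $\delta(X,F)=R\cdot z_1\wedge\dots\wedge z_r$ with $z_1,\dots,z_r\in\Hf^1(X,F)_K$, then $\delta(X,\ker\pi)$ is generated by $\det(\res z_1,\dots,\res z_r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma_local}, the last term of \eqref{eqn_ses} is $R^s[-1]$ in the derived category. Let $P$ be as in \eqref{eqn_matrix}. As $P$ is a bounded complex of free modules, the morphism $P\to R^s[-1]$ comes from a map of complexes. This is a linear map $\psi\colon R^{m+r}\to R^s$ whose restriction to $\ker\phi=\Hf^1(X,F)$ is $(\ell_1,\dots,\ell_s)$. By \eqref{eqn_ses}, $C(X,\ker\pi)$ is represented by the mapping fibre
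\[
\bigl[R^{m+r}\xrightarrow{\ (\phi,\psi)\ }R^m\oplus R^s\bigr],
\]
which maps to $P$ by the identity in degree $1$. Definition~\ref{def_delta} now gives $\delta(X,\ker\pi)=\iota_{\psi_s}\cdots\iota_{\psi_1}\delta(X,F)$. Since $\delta(X,F)\subset\bigwedge^r(\ker\phi)_K$, we may replace each $\psi_n$ by $\ell_n$.
\end{proof}

For $X\in\{A,M\}$, the integer $r$ equals $2,1,0$ for the conditions $a,b,c$. For the conditions $d,e$ on $M$, it equals $1,0$. By \eqref{eqn_walls}, the case $s=1$ of Lemma~\ref{lemma_rows} gives
\begin{equation}\label{eqn_one_wall}
\delta_b(X)=\iota_{\Log_{a/b}}\delta_a(X),\qquad\delta_c(X)=\Log_{b/c}\delta_b(X),\qquad\delta_e(M)=\Log_{d/e}\delta_d(M).
\end{equation}

\section{Factorisation of algebraic $p$-adic $L$-functions}

\subsection{One wall: from (d) to (e)}
The following is \cite[Theorem 5.1]{BRS}. It is not needed for \S\ref{subsec_double}.

\begin{theorem}\label{thm_single}
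If $\delta_c(A)=0$, then
\[
\delta_d(T)=\Log_{d/e}\delta_d(M)\cdot\Log_c\delta_b(A).
\]
If moreover $\delta_d(T)\ne0$, then $\delta_e(M)=\Log_{d/e}\delta_d(M)\neq0$.
\end{theorem}

\begin{proof}
Write $\delta_d(M)=R\mu$ and $\delta_b(A)=R\xi$. By \eqref{eqn_sum} and Lemma~\ref{lemma_rows} applied to \eqref{eqn_ker_d}, the ideal $\delta_d(T)$ is generated by $\det(\res\mu,\res\xi)$, computed in the basis $f_1,f_2$ of $W^1/W^3$. By \eqref{eqn_one_wall}, the $f_2$-coefficient of $\res\xi$ generates $\delta_c(A)=0$. So the determinant is $\pm\Log_{d/e}(\mu)\Log_c(\xi)$. The last assertion follows from this and \eqref{eqn_one_wall}.
\end{proof}

\subsection{Two walls: from (a) to (c)}\label{subsec_double}

\subsubsection{Hypotheses}
In our notation, the five hypotheses of \cite[\S5.2.1]{BRS} are as follows.
\begin{itemize}
\item[(\textbf{P})] $\delta_c(A)=0$ and $\delta_c(M)=0$.
\item[(\textbf{AJ})] $\delta_b(A)\neq0$ and $\delta_b(M)\neq0$.
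\item[(\textbf{nV})] $\delta_a(T)\neq0$.
\end{itemize}

\subsubsection{}
For $X\in\{A,M\}$, put $V_X=\Hf^1(X,F_a^+X)_K$, and let $L_X$ be the image of $\res\colon V_X\to W_K$. The following is \cite[Theorem 5.13]{BRS}.

\begin{theorem}\label{thm_double}
Assume \textup{(\textbf{P})}, \textup{(\textbf{AJ})} and \textup{(\textbf{nV})}. For $X\in\{A,M\}$, the space $L_X\cap W^2_K$ is a line, spanned by a vector $c_Xf_0+d_Xf_1$ with $d_X\neq0$. Put
\[
S(M,\upi)=\frac{(c_Md_A-c_Ad_M)^2}{d_A^2\,d_M^2}.
\]
Then
\begin{align*}
\delta_a(T)&=S(M,\upi)\cdot(\Log_c\wedge\Log_{a/b})\bigl(\delta_a(M)\bigr)\cdot(\Log_c\wedge\Log_{a/b})\bigl(\delta_a(A)\bigr)\\
&=S(M,\upi)\cdot\Log_c\delta_b(M)\cdot\Log_c\delta_b(A).
\end{align*}
\end{theorem}

Here $\Log_c\wedge\Log_{a/b}$ is, up to sign, contraction with $\Log_{a/b}$ followed by $\Log_c$. The factor $S(M,\upi)$ is unchanged if either spanning vector is rescaled. The vectors $\varphi_{1,\upi}$ and $\varphi_{1,M}$ which define it in \cite{BRS} are non-zero elements of these two lines, so our factor is the same as theirs.

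The proof needs one more lemma.

\begin{lemma}\label{lemma_isotropic}
For $X\in\{A,M\}$, we have $\langle L_X,L_X\rangle=0$.
\end{lemma}

\begin{proof}
For $x,x'\in\mathfrak b$, we have $\frac12\tr(xx')=\lambda(x)\lambda(x')$. Hence
\begin{equation}\label{eqn_pairing}
(y,y')=(\pi_ay,\pi_ay')\qquad\text{for all }y,y'\in F_a^+X
\end{equation}
when $X=M$, and this holds trivially when $X=A$.

Let $z,z'\in\Hf^1(X,F_a^+X)$, and let $\beta\in H^2(G_{\QQ,\Sigma},R(1))$ be the cup product of their images in $H^1(G_{\QQ,\Sigma},X)$. At a prime $v\neq p$, both classes are inflated from $G_v/I_v$, which has cohomological dimension $1$, so $\beta$ vanishes at $v$. It vanishes at $\infty$ because $p$ is odd. At $p$, both classes come from $H^1(G_p,F_a^+X)$, and \eqref{eqn_pairing} shows that the invariant of $\beta$ is $\langle\res z,\res z'\rangle$. The local invariants of $\beta$ sum to zero, by the reciprocity law applied to the finite quotients of $R(1)$. So $\langle\res z,\res z'\rangle=0$.
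\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_double}]
Let $X\in\{A,M\}$. By (\textbf{AJ}) and \eqref{eqn_one_wall}, the module $\delta_a(X)$ is non-zero, so $V_X$ is a plane, and $\Log_{a/b}$ is non-zero on $V_X$. We can therefore choose a basis $\eta_X,\xi_X$ of $V_X$ with
\[
\Log_{a/b}(\eta_X)=1,\qquad\Log_{a/b}(\xi_X)=0,\qquad\delta_a(X)=R\cdot\eta_X\wedge\xi_X ,
\]
the last condition being arranged by scaling $\xi_X$. By \eqref{eqn_one_wall}, we have $\delta_b(X)=R\xi_X$, and then (\textbf{P}) gives $\Log_{b/c}(\xi_X)=0$. So there are $c_X,d_X,t_X\in K$ with
\[
\res\xi_X=c_Xf_0+d_Xf_1,\qquad\res\eta_X\equiv t_Xf_2+f_3\pmod{W^2_K}.
\]
In particular,
\begin{equation}\label{eqn_logs}
(\Log_c\wedge\Log_{a/b})\bigl(\delta_a(X)\bigr)=\Log_c\delta_b(X)=Rd_X .
\end{equation}
As $W^2$ is isotropic, Lemma~\ref{lemma_isotropic} and \eqref{eqn_basis} give
\begin{equation}\label{eqn_relation}
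0=\langle\res\xi_X,\res\eta_X\rangle=c_X+d_Xt_X .
\end{equation}

By \eqref{eqn_sum} and Lemma~\ref{lemma_rows} applied to \eqref{eqn_ker_a}, the ideal $\delta_a(T)$ is generated by the determinant of $\res\xi_M$, $\res\xi_A$, $\res\eta_M$, $\res\eta_A$ in the basis $f_0,f_1,f_2,f_3$. Using \eqref{eqn_relation}, this determinant is
\begin{equation}\label{eqn_det}
\det\begin{pmatrix}c_M&c_A&*&*\\ d_M&d_A&*&*\\ 0&0&t_M&t_A\\ 0&0&1&1\end{pmatrix}
=(c_Md_A-c_Ad_M)(t_M-t_A)=-(t_M-t_A)^2\,d_M\,d_A .
\end{equation}

By (\textbf{nV}), both $d_M$ and $d_A$ are non-zero. Since $\res\eta_X\notin W_K^2$, the space $L_X\cap W^2_K$ is the line spanned by $\res\xi_X=c_Xf_0+d_Xf_1$. By \eqref{eqn_relation}, $t_X=-c_X/d_X$, so $(t_M-t_A)^2=S(M,\upi)$. Both equalities now follow from \eqref{eqn_logs} and \eqref{eqn_det}.
\end{proof}

\begin{remark}
Clearing denominators gives a formula that needs only (\textbf{P}). If $\xi_X$ generates $\delta_b(X)$, then
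\[
\Log_c\delta_b(M)\cdot\Log_c\delta_b(A)\cdot\delta_a(T)=R\cdot\det(\res\xi_M,\res\xi_A)^2,
\]
where the determinant is taken in the basis $f_0,f_1$ of $W^2$. If (\textbf{AJ}) fails, both sides vanish. If it holds, the formula follows from \eqref{eqn_logs}--\eqref{eqn_det}, which did not use (\textbf{nV}).\hfill$\blacksquare$
\end{remark}

\begin{remark}\label{rem_integral}
In \cite[Lemmas 5.30 and 5.31]{BRS}, the pair $(c_X,d_X)$ is further normalised to lie in $R^2$ and to have a unit entry. The argument there relies on \cite[Lemma 5.26]{BRS}, which states that $\mathrm{Ext}^1_\Lambda(N,\Lambda)=0$ for every finitely generated torsion-free module $N$ over a regular local ring $\Lambda$. This fails for $\Lambda=\ZZ_p[[x]]$ and $N=(p,x)$, where $\mathrm{Ext}^1_\Lambda(N,\Lambda)\simeq\mathrm{Ext}^2_\Lambda(\mathbb F_p,\Lambda)\simeq\mathbb F_p$. We neither use nor assert that normalisation. The statement of the factorisation theorem is unaffected, since it involves only the ratios $c_X/d_X$.\hfill$\blacksquare$
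\end{remark}

\end{document}
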